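\documentclass[12pt,a4paper]{scrartcl}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=.5ex}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\M}{\mathcal M}
\newcommand{\IR}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sE}{\mathscr E}
\newcommand{\sS}{\mathscr S}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\Rel}{\mathcal R}
\newcommand{\Np}{\mathcal N^+}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\qq}{\mathsf q}
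\newcommand{\pp}{\mathsf p}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\PP}{\mathsf P}
\newcommand{\rz}{\rho_{(0)}}
\newcommand{\rd}{\rho_{(d)}}
\newcommand{\rn}{\rho_{(n)}}
\newcommand{\rdel}{\rho_{(\delta)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\title{States, Observables and Dynamics in the\\ Zero Mass Limit of the Proca Field\\ in Curved Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the zero mass limit of the quantum Proca field, including its states and its dynamics, in every globally hyperbolic spacetime and with external currents. The limit is the Maxwell vector potential, with all its Aharonov-Bohm observables, together with the gradient of a decoupled massless scalar field. Every Hadamard state of this theory is a limit of Proca states which are Hadamard uniformly in the mass $m$. The $n$-point functions converge at the optimal rate $O(m)$, and normal ordered Wick polynomials converge as well. We classify the polynomial observables which have a limit, extending a theorem of Schambach and Sanders for linear observables.

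Maxwell's equation does not have to be imposed. It holds in the limit of any family of Hadamard states whose local energy is $o(m^{-2})$, and it can fail when the local energy is $O(m^{-2})$.
\end{abstract}

\section{Introduction}

A photon of mass $m>0$ is described by Proca's equation, and one expects this theory to approximate electromagnetism when $m$ is small. In Minkowski space the mechanism is well known. The transverse polarisations become photons, while the longitudinal one becomes a massless scalar which does not couple to conserved currents \cite{BS}. In the quantum theory this can be read off from the vacuum two-point function \cite{MRS}. A general spacetime has no vacuum, however, and even an existing ground state may be of no use. On the flat spacetime $\IR\times\mathbb T^3$, for example, the constant modes of the potential are gauge invariant, and their ground state variance diverges like $m^{-1}$.

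Schambach and Sanders \cite{SS} defined a zero mass limit without states, by comparing initial data at different masses. Their main result \cite[Theorem 3.11]{SS} is that the smeared field $\A_{m,j}(F)$ with external current $j$ has a limit exactly when $F$ is the sum of a co-closed test form and a closed one annihilated by $j$. This selects the gauge equivalence of \cite{SDH}. Their limit does not satisfy Maxwell's equation. They asked whether the equation can be recovered by controlling limits of states, or by a limiting procedure in which the time evolution remains regular.

At each fixed mass the states are by now well understood. Extending work of Fewster and Pfenning \cite{FP}, Hadamard states have been constructed in arbitrary globally hyperbolic spacetimes for the Proca field \cite{MMV,Few25} and for the Maxwell field \cite{MS}. An additional scalar contribution to the stress tensor at small mass has been found by Hadamard renormalisation of Stueckelberg's theory \cite{BF}, and by adiabatic methods in cosmological spacetimes \cite{MN}. To our knowledge, it has not been shown that Hadamard states of the Proca field can converge in a general spacetime, nor which states arise as limits. We obtain three results.

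Firstly, we identify the limits of states (Theorem \ref{thm:states}). The gauge invariant part of the field and the rescaled field $m\A_{m,j}$ converge jointly to the Maxwell potential and the gradient of a massless scalar. The limits of uniformly Hadamard families of Proca states are \emph{exactly} the Hadamard states of this pair of fields. No assumption is made on the topology or on the geometry at infinity, and the states need not be quasi-free.

Secondly, we decide which observables of arbitrary degree have a limit in these states (Theorem \ref{thm:obs}). The answer is purely algebraic, and in degree one it is the class found in \cite{SS}. The limits of mass independent observables form the tensor product of the Maxwell algebra with the even part of the scalar algebra. We also find a complete set of generators and relations for the limit algebra of \cite{SS}, and we show that every observable with a limit in their sense has one in ours (Theorem \ref{thm:SS}).

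Thirdly, we show that energy is responsible for the failure of Maxwell's equation (Theorem \ref{thm:energy}). In any Hadamard state the mean square violation of the equation is at most $Cm^2(\text{local energy}+C)$. The resulting threshold $o(m^{-2})$ for the energy is sharp.

The main difficulty lies in the first result. The Proca algebra is simple, whereas electric fluxes can give the Maxwell algebra a centre \cite{SDH}, so in general there is no isomorphism along which states could be transported. Moreover, the Hadamard condition on initial data depends on the mass. We construct a transformation of initial data which respects this condition and preserves the commutation relations up to a smooth error. The error is then cancelled by an auxiliary free field which disappears in the limit. The use of such noise is familiar from completely positive maps on CCR algebras \cite{DVV}.

Section \ref{sec:proca} puts the Proca theory into a form which makes sense at $m=0$. Section \ref{sec:limit} contains the three results and Section \ref{sec:concl} some closing remarks. Auxiliary lemmas and the proof of the energy bound are in the appendices.

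\smallskip
Our conventions follow \cite{SS}. The spacetime $\M$ is four dimensional, connected, oriented, time-oriented and globally hyperbolic, with a metric $\mathsf g$ of signature $(-,+,+,+)$. Cauchy surfaces $i:\Sigma\to\M$ are smooth and space-like, with future unit normal $n$. We write $\Omega^p_0$, $\Omega^p_{0,d}$ and $\Omega^p_{0,\delta}$ for the complex test $p$-forms and their closed and co-closed subspaces, and $\ip{\cdot}{\cdot}$ for the bilinear Hodge pairing on $\M$ or $\Sigma$. With $\Box=d\delta+\delta d$, the retarded $(+)$ and advanced $(-)$ fundamental solutions $E_m^\pm$ of $\Box+m^2$ commute with $d$ and $\delta$. We set
\[
E_m=E_m^--E_m^+,\qquad G_m=(1+m^{-2}d\delta)E_m .
\]
Initial data for $\Box+m^2$ are given by $\rz=i^*$, $\rn=i^*\iota_n$, $\rd=\rn d$ and $\rdel=i^*\delta$.

Test forms with support in a fixed compact set form a Fr\'echet space, and continuity always refers to these spaces. In particular, pointwise bounded families of continuous multilinear maps are equicontinuous. A family of test forms $v_m$, $m\in\IR$, is \emph{smooth} if it is supported in a fixed compact set and depends smoothly on $m$. If in addition $v_0=0$, then $m^{-1}v_m$ is smooth too. A family of continuous linear maps $T_m$ is smooth if each $T_mv$ is smooth, with support in a compact set determined by a compact set containing $\supp v$. By equicontinuity, such maps send smooth families to smooth families.

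\section{The rescaled Proca field in curved spacetimes}\label{sec:proca}

\subsection{The classical field}

Proca's equation is $(\delta d+m^2)A=j$, with a real current $j\in\Omega^1(\M)$. For $j=0$ and $m\ne0$ its solutions are the solutions of $(\Box+m^2)A=0$ whose data satisfy
\begin{equation}\label{eq:constraint}
\rdel A=0,\qquad m^2\rn A=\delta\rd A ,
\end{equation}
see \cite[Theorem 2.5]{SS}. We need the following strengthening of the continuity in the mass proved in \cite[Theorem 3.2]{SS}.

\begin{lemma}\label{lem:smooth}
The solution of $(\Box+m^2)u_m=f$ depends smoothly on $m\in\IR$. It depends continuously on the smooth source and the smooth initial data, uniformly for bounded $m$. In particular, $E_m^\pm F$ is smooth and even in $m$.
\end{lemma}
\begin{proof}
We use the method of descent. The form $\ee^{\ii my}u_m$ solves a Cauchy problem for the fixed normally hyperbolic operator $\Box-\partial_y^2$ on the globally hyperbolic spacetime $(\M\times\IR,\mathsf g+dy^2)$. Its source and data are those of $u_m$ multiplied by $\ee^{\ii my}$, so they are smooth in $m$. The solution map of this problem is linear, and it is continuous in $C^\infty$ by \cite[Section 3.2]{BGP} and finite propagation speed.
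\end{proof}

Until Section \ref{sec:energy} we assume that $j$ is co-exact, $j=\delta j'$. This is necessary for Maxwell's equation to have a solution, and it is implicit in \cite[Definition 3.10]{SS}. It means that $\delta j=0$ and, when $\Sigma$ is compact, that the total charge vanishes. Theorem \ref{thm:energy} will deduce it from an energy bound. If $Z_m$ solves $(\Box+m^2)Z_m=j'$ with vanishing data, then
\begin{equation}\label{eq:phi}
\varphi_m:=\delta Z_m\quad\text{satisfies}\quad(\delta d+m^2)\varphi_m=j
\end{equation}
and depends smoothly on $m\in\IR$.

\subsection{The quantum field}

For $m>0$ the Proca algebra $\sA_{m,j}$ is generated by a linear hermitian field $\A_{m,j}(H)$, $H\in\Omega^1_0(\M)$, subject to
\[
\A_{m,j}((\delta d+m^2)H)=\ip jH,\qquad[\A_{m,j}(H),\A_{m,j}(H')]=\ii\ip H{G_mH'}.
\]
We list the gauge invariant fields and the rescaled fields $m\A_{m,j}$ as separate generators.

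\begin{definition}\label{def:B}
Let $\T(\M)=\Omega^1_{0,\delta}(\M)\oplus\Omega^1_0(\M)$. For $m\in\IR$, the unital $^*$-algebra $\sB_{m,j}$ is generated by a linear hermitian field $\Phi_m(F,H)=\bA_m(F)+\bB_m(H)$ on $\T(\M)$, subject to
\begin{subequations}\label{eq:rel}
\begin{align}
\bA_m(\delta dH)+m\bB_m(H)&=\ip jH,\label{eq:rela}\\
\bB_m(F)&=m\bA_m(F)\quad\text{if }\delta F=0,\\
\bB_m(H)&=0\quad\text{if }dH=0,\label{eq:relc}\\
[\Phi_m(F,H),\Phi_m(F',H')]&=\ii\ip{F+mH}{E_m(F'+mH')}+\ii\ip{\delta H}{E_m\delta H'}.\label{eq:reld}
\end{align}
\end{subequations}
\end{definition}

For $m\ne0$, relation \eqref{eq:relc} follows from \eqref{eq:rela} because $j$ is co-exact, and
\[
\Phi_m(F,H)=\A_{|m|,j}(F+mH)
\]
identifies $\sB_{m,j}$ with $\sA_{|m|,j}$. At $m=0$ the relations decouple:
\[
\sB_{0,j}=\sE_j\otimes\sS .
\]
Here $\sE_j$, generated by $\bA_0$, is the Maxwell algebra of \cite{SDH}, including the equation $\bA_0(\delta dH)=\ip jH$. The algebra $\sS$ is generated by $\bB_0$, which has the relations of $d\phi$ for a massless, minimally coupled scalar field $\phi$. When $\Sigma$ is compact, \eqref{eq:relc} also sets the conserved charge $\int_\Sigma\rn d\phi$ to zero.

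\subsubsection{Removing the current}\label{sec:current}

By \eqref{eq:phi}, the substitution $\Phi_m(F,H)\mapsto\Phi_m(F,H)+\ip{\varphi_m}{F+mH}$ defines an isomorphism $\sB_{m,j}\to\sB_{m,0}$ for every $m\in\IR$. It shifts the fields by smooth forms which depend smoothly on $m$. We therefore take $j=0$ for the rest of this section.

\subsubsection{Initial data}

Let $\D(\Sigma)=\Omega^1_{0,\delta}(\Sigma)\oplus\Omega^1_0(\Sigma)\oplus\Omega^1_0(\Sigma)\oplus\Omega^0_0(\Sigma)$. The algebra $\sB_m^\Sigma$ is generated by a linear hermitian field
\[
\Psi_m(f,g,h,k)=a(f)+e(g)+b(h)+\varpi(k)
\]
on $\D(\Sigma)$. Its linear relations are $b(f)=ma(f)$ for $\delta f=0$, Gauss' law $e(dk)=m\varpi(k)$, and $\varpi(k)=0$ for $dk=0$. Its only non-zero commutators are
\[
[a(f),e(g)]=\ii\ip fg,\qquad[b(h),e(g)]=\ii m\ip hg,\qquad[b(h),\varpi(k)]=\ii\ip h{dk}.
\]
For $m\neq0$ this is the algebra of a canonical pair of one-forms, $[\qq(f),\pp(g)]=\ii\ip fg$, with
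\begin{equation}\label{eq:qp}
\Psi_m(f,g,h,k)=\qq(f+mh)+\pp(g+m^{-1}dk).
\end{equation}
By \cite[Theorem 2.12]{SS} it is then isomorphic to the Proca algebra through
\begin{equation}\label{eq:SSiso}
\A_{|m|,0}(Y)\mapsto\pp(\rz G_mY)-\qq(\rd G_mY).
\end{equation}
We will extend this isomorphism to $m=0$. Let $\Rel_m\subset\T(\M)$ and $\Rel_m^\Sigma\subset\D(\Sigma)$ be the subspaces spanned by the linear relations. For $m\ne0$ they are given by $G_m(F+mH)=0$ and by $f+mh=0=mg+dk$, respectively. At $m=0$ we have
\[
\Rel_0=\delta d\Omega^1_0\oplus(\Omega^1_{0,\delta}+\Omega^1_{0,d}),\qquad
\Rel_0^\Sigma=0\oplus d\Omega^0_0\oplus\Omega^1_{0,\delta}\oplus\Omega^0_{0,d}.
\]

\begin{lemma}\label{lem:closed}
$\Rel_0$ consists exactly of the values $v_0$ of smooth families with $v_m\in\Rel_m$ for all $m\ne0$. The same holds for $\Rel_0^\Sigma$.
\end{lemma}
\begin{proof}
The defining relations provide such a family through every element of $\Rel_0$ or $\Rel^\Sigma_0$.

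Conversely, let $(F_m,H_m)\in\Rel_m$ for $m\ne0$. Then $mE_m(F_m+mH_m)+d\xi_m=0$, where $\xi_m=E_m\delta H_m$. At $m=0$ this gives $E_0d\delta H_0=0$, and hence $E_0\delta dH_0=0$. Therefore
\[
H_0=E_0^+\delta dH_0+E_0^+d\delta H_0
\]
is the sum of a co-closed and a closed test form, as in \cite[Lemma 3.6]{SS}. The derivative at $m=0$ gives $E_0F_0=d\lambda$, where $\lambda=-\partial_m\xi_m|_{m=0}$ has space-like compact support. Let $\chi$ be a smooth function which vanishes to the past of one Cauchy surface and equals $1$ to the future of another. Then
\[
Y:=E_0^+F_0+d(\chi\lambda)=E_0^-F_0-d((1-\chi)\lambda)
\]
has compact support, and $\delta dY=F_0$.

On $\Sigma$, the equations $f_m+mh_m=0=mg_m+dk_m$ give $f_0=0$ and $dk_0=0$. Their derivatives show that $h_0=-\partial_mf_m|_{m=0}$ is co-closed and that $g_0=-d\,\partial_mk_m|_{m=0}$.
\end{proof}

Thus a linear identity between smooth families which holds for the Proca field also holds at $m=0$. We call an open, causally convex set containing a Cauchy surface a \emph{Cauchy neighbourhood}.

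\begin{theorem}[Initial data at all masses]\label{thm:data}
Let $\mathcal U\supset\Sigma$ be a Cauchy neighbourhood. There are smooth families of real linear maps $\kappa_m:\T(\M)\to\D(\Sigma)$ and $\vartheta_m:\D(\Sigma)\to\T(\mathcal U)$ which induce mutually inverse isomorphisms between $\sB_{m,0}$ and $\sB_m^\Sigma$ for all $m\in\IR$. The inclusion $\mathcal U\subset\M$ induces an isomorphism $\sB_{m,0}(\mathcal U)\to\sB_{m,0}(\M)$.
\end{theorem}
\begin{proof}
Let $R$ be the right inverse of $\delta$ from Lemma \ref{lem:inverse}, on $\mathcal U$ or on $\Sigma$. Any smooth family of test one-forms with $\delta Y_0=0$ splits smoothly as
\begin{equation}\label{eq:split}
Y_m=F_m+mH_m,\qquad H_m:=R(m^{-1}\delta Y_m),\qquad\delta F_m=0 .
\end{equation}

Given $(F,H)$, set $X_m=E_m(F+mH)$ and $\xi_m=E_m\delta H$, so that $G_m(F+mH)=X_m+m^{-1}d\xi_m$. Since $\delta\rd X_0=-\rn\delta dE_0F=0$, we can split $-\rd X_m=f_m+mh_m$ by \eqref{eq:split}. We define
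\[
\kappa_m(F,H)=(f_m,\rz X_m,h_m,\rz\xi_m).
\]
For $m\ne0$ this induces \eqref{eq:SSiso}.

Given $(f,g,h,k)$, let $X_m$ and $\xi_m$ be the solutions of $(\Box+m^2)u=0$ with data
\[
(\rz,\rd,\rn,\rdel)X_m=(g,-f-mh,0,mk),\qquad(\rz,\rd)\xi_m=(k,-\delta h).
\]
For $m\ne0$, the form $Z_m=X_m+m^{-1}d\xi_m$ satisfies \eqref{eq:constraint}. It is the Proca solution with $\rz Z_m=g+m^{-1}dk$ and $\rd Z_m=-f-mh$. Take $\chi$ as in the previous proof, with both Cauchy surfaces in $\mathcal U$, and set
\[
Y_m=-(\delta d+m^2)(\chi X_m)-m\,d(\chi\xi_m).
\]
For $m\ne0$ this equals $-(\delta d+m^2)(\chi Z_m+m^{-1}\xi_m\,d\chi)$. Hence $Y_m$ is supported in a fixed compact subset of $\mathcal U$, and $G_mY_m=Z_m$ as in \cite[Lemma 2.9]{SS}. The family $Y_m$ is smooth and $\delta Y_0=0$, so \eqref{eq:split} defines $\vartheta_m(f,g,h,k)=(F_m,H_m)$. For $m\ne0$ this induces the inverse of \eqref{eq:SSiso}.

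By Lemma \ref{lem:closed}, $\kappa_0$ and $\vartheta_0$ preserve the linear relations and are mutually inverse modulo these relations. They preserve the commutators by continuity in $m$. Finally, the construction in the spacetime $\mathcal U$ yields the same map $\vartheta_m$, which proves the last claim.
\end{proof}

In particular, the evolution of the rescaled data from one Cauchy surface to another is smooth at $m=0$.

\section{The zero mass limit}\label{sec:limit}

\subsection{Regularity in the mass}

Let $\Np$ be the set of null covectors which are positive on future pointing time-like vectors. In a chart we write $\widehat{\chi u}(\xi)=u(\chi\ee^{-\ii\xi x})$, componentwise.

Consider a family of distributions $u_m$ with values in Hilbert spaces $\mathcal H_m$, where $m$ ranges over a subset of $[0,1]$, and suppose that it is bounded on each test section. It is then a single distribution with values in the Banach space $\mathcal X$ of bounded families of vectors. We say that it is \emph{uniformly of positive frequency} if the wave front set of this distribution lies in $\Np$. Explicitly, $\sup_m\|\widehat{\chi u_m}(\xi)\|$ must decrease rapidly on every closed cone $C$ for which $\supp\chi\times C$ is disjoint from $\Np$. We call the family \emph{uniformly smooth} if it is bounded in $C^\infty$.

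\begin{definition}\label{def:regular}
A \emph{state} on $\sB_{m,j}$ is a positive normalised functional $\omega_m$ with continuous $n$-point functions
\[
W_m^{(n)}(v_1,\dots,v_n)=\omega_m(\Phi_m(v_1)\cdots\Phi_m(v_n)).
\]
Let $\Omega_m$ be its GNS vector and $u_m=(d\bA_m,\bB_m)$, where $(d\bA_m)(Y)=\bA_m(\delta Y)$. The state is \emph{Hadamard} if $u_m\Omega_m$ has wave front set in $\Np$.

A family $\{\omega_m\}_{0<m\le1}$ \emph{converges} if each $W_m^{(n)}(v_1,\dots,v_n)$ is bounded in $m$ and has a limit as $m\to0$. It converges \emph{at rate $O(m)$} if each of these functions differs from its limit by $O(m)$. A convergent family is \emph{regular} if $u_m\Omega_m$ is uniformly of positive frequency.
\end{definition}

For $m>0$ this is the usual Hadamard condition, in the Hilbert space form of \cite{SVW}; see \cite{Few25} for its equivalence with the definitions of \cite{FP,MMV}. On $\sE_j$ it only restricts the field strength. It is therefore satisfied whenever the two-point function is the restriction of a Hadamard bi-solution, as required in \cite{FP}.

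The isomorphisms of Section \ref{sec:current} preserve all these notions. They can also be tested near any Cauchy surface.

\begin{lemma}\label{lem:transfer}
Let $j=0$. The Hadamard property, convergence, convergence at rate $O(m)$ and regularity each hold on $\M$ if and only if they hold on a given Cauchy neighbourhood. Convergence and the rate $O(m)$ may equivalently be tested on the fields $\Psi_m(w)$, $w\in\D(\Sigma)$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:data}, $\Phi_m(v)=\Psi_m(\kappa_mv)$ and $\Psi_m(w)=\Phi_m(\vartheta_mw)$. Bounded families of $n$-point functions are equicontinuous, so replacing $\kappa_m,\vartheta_m$ by $\kappa_0,\vartheta_0$ causes an error $O(m)$. This proves the claims about convergence. The frequency condition propagates by Lemma \ref{lem:prop}.
\end{proof}

The frequency condition controls Wick polynomials. The next lemma is a uniform version of an argument in \cite{San10}.

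\begin{lemma}\label{lem:wick}
Let $u_m$ and $u_m^\circ$ be hermitian fields with the same scalar commutator, in states for which $u_m\Omega_m$ and $u^\circ_m\Omega^\circ_m$ are uniformly of positive frequency. Define normal ordering with the two-point function of $u_m^\circ$. If the $k$-point functions of $u_m$ are bounded in $m$ for $k\le 2n-2$, then $\omega_m({:}u_m(x_1)\cdots u_m(x_n){:})$ is uniformly smooth.
\end{lemma}
\begin{proof}
Choose charts in which $\partial_0$ is future pointing and time-like, and smear with $f_l=\chi_l\ee^{-\ii\xi_lx}$, $l=1,\dots,n$. Let $\xi_l$ be the largest of the frequencies. The normal ordered product is symmetric, so we may move $f_l$ to the last position if $(\xi_l)_0\le0$, and to the first position otherwise. Now expand the normal ordering and use the Cauchy-Schwarz inequality. In the first case each term is bounded by $\|u_m(f_l)\Omega_m\|+\|u_m^\circ(f_l)\Omega^\circ_m\|$ times a polynomial in $|\xi_l|$, which is independent of $m$ by equicontinuity. In the second case the same holds with $\bar f_l$. These norms decrease rapidly, uniformly in $m$.
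\end{proof}

\subsection{Limits of states}

We can now state our main result.

\begin{theorem}[The zero mass limit of states]\label{thm:states}
Let $\M$ be any globally hyperbolic spacetime and let $j$ be co-exact.
\begin{enumerate}
\item The limit of a convergent family of Proca states is a state on $\sE_j\otimes\sS$. It is Hadamard if the family is regular.
\item Every state $\omega$ on $\sE_j\otimes\sS$ is the limit of a family of states $\omega_m$ on $\sA_{m,j}$ which converges at rate $O(m)$. If $\omega$ is Hadamard, this family is regular. If $\omega$ is quasi-free, so is each $\omega_m$.
\item There is no family whose two-point function converges at rate $o(m)$.
\end{enumerate}
\end{theorem}

We will prove (ii) by deformation to an ultrastatic spacetime, so we first study that case.

\subsubsection{The frequency condition in ultrastatic spacetimes}

Let $j=0$ and $\M=\IR\times\Sigma$, with metric $-dt^2+\mathsf g_\Sigma$ and $\mathsf g_\Sigma$ complete. The Hodge Laplacian $\Delta$ of $\Sigma$ is essentially self-adjoint, and $\cos(t\sqrt{\Delta+m^2})$ has unit propagation speed \cite{Che}. On forms with support in a fixed compact set, the norms $\|f\|_s=\|(1+\Delta)^{s/2}f\|$, $s\in2\mathbb Z$, are equivalent to the usual Sobolev norms.

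We call a family of operators $T_m$ on test forms \emph{tame} if, on forms supported in any given compact set, its values are supported in a fixed compact set and $\|T_mf\|_{s-N}\le C_s\|f\|_s$ for some $N$ and all $s$, uniformly in $m$. It is \emph{smoothing} if this holds for all $N\in 2\mathbb Z$. Smoothing families form an ideal among the tame ones. Acting on distributions by transposition, tame families preserve uniform smoothness, and smoothing families turn bounded families into uniformly smooth ones.

Following \cite{CGT}, we obtain tame families from functions of $\Delta$. For a real even symbol $\psi$ on $\IR$, define $\psi^\flat$ by multiplying the Fourier transform of $\psi$ by a fixed real even cut-off, which is supported in $[-1,1]$ and equals $1$ near $0$. If $\psi$ ranges over a bounded set of symbols, then $\psi-\psi^\flat$ ranges over a bounded set of Schwartz functions. The operator $\psi^\flat(\sqrt{\Delta+m^2})$ is a superposition of the operators $\cos(t\sqrt{\Delta+m^2})$ with $|t|\le1$. It is therefore real, symmetric and tame, and it commutes with $d$ and $\delta$.

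Fix a real, smooth, even function $\zeta(\tau)$ which vanishes near $0$ and equals $1$ for $|\tau|\ge1$. We set
\[
\nu=(\zeta/|\tau|)^\flat,\qquad\nu_m=\nu(\sqrt{\Delta+m^2}),\qquad\gamma=\nu_0^2,\qquad z=1-\gamma\Delta .
\]
The operator $z$ is smoothing.

Decompose $d\bA_m=dt\wedge e+\beta$ and $\bB_m=\varpi\,dt+b$. Then $u_m=(\beta,e,b,\varpi)$ solves $(\partial_t^2+\Delta+m^2)u_m=0$ and
\begin{equation}\label{eq:evol}
\dot\beta=de,\qquad\dot e=-\delta\beta-mb,\qquad\dot b=d\varpi+me,\qquad\dot\varpi=-\delta b .
\end{equation}
Its values at $t=0$ are the generators of $\sB_m^\Sigma$, with $\beta(Y)=a(\delta Y)$. For $m\ne0$ these statements express Proca's equation and \eqref{eq:SSiso}. For $m=0$ they follow from Lemma \ref{lem:closed}.

\begin{lemma}\label{lem:crit}
Suppose that $u_m\Omega_m$ is bounded. It is uniformly of positive frequency if and only if the fields
\begin{equation}\label{eq:y}
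\begin{aligned}
y_\beta&=\beta+\ii\nu_mde,&\qquad y_e&=e-\ii\nu_m(\delta\beta+mb),\\
y_\varpi&=\varpi-\ii\nu_m\delta b,&y_b&=b+\ii\nu_m(d\varpi+me)
\end{aligned}
\end{equation}
at $t=0$, applied to $\Omega_m$, are uniformly smooth on $\Sigma$.
\end{lemma}
\begin{proof}
Write $u$ for the family $u_m\Omega_m$. By \eqref{eq:evol}, the expressions \eqref{eq:y} are the components of $y=u+\ii\nu_m\dot u$. This family solves the same equations as $u$. By Lemma \ref{lem:smooth}, it is uniformly smooth on $\M$ if and only if its value at $t=0$ is.

On solutions, $\nu_m$ acts as $\nu(D_t)$ with $D_t=-\ii\partial_t$, because $u(t+s)+u(t-s)=2\cos(s\sqrt{\Delta+m^2})u(t)$. Hence $y=p(D_t)u$ with $p(\tau)=1-\tau\nu(\tau)$. This is a convolution in $t$ with a compactly supported kernel, so locally we may replace $u$ by a compactly supported cut-off and take Fourier transforms. The function $p$ decreases rapidly as $\tau\to+\infty$, and $2-p$ does so as $\tau\to-\infty$.

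If $u$ is uniformly of positive frequency, its localised Fourier transform decreases rapidly in a conic neighbourhood of $\{\tau\le0\}$, and $p$ decreases rapidly outside it. So $y$ is uniformly smooth. Conversely, if $y$ is uniformly smooth, then $2u=y+(2-p)(D_t)u$ has no wave front set in $\{\tau<0\}$. Its wave front set consists of null covectors by Lemma \ref{lem:prop}, so it lies in $\Np$.
\end{proof}

\subsubsection{Construction of the approximating states}

\begin{proof}[Proof of Theorem \ref{thm:states}]
The coefficients in \eqref{eq:rel} are continuous in $m$, so the limit of a convergent family respects the relations at $m=0$. Positivity, equicontinuity and the bounds on Fourier transforms pass to the limit. This proves (i). For (iii), note that $[\bA_m(F),\bB_m(H)]=\ii m\ip F{E_mH}$, and that $\ip F{E_0H}\ne0$ for suitable $F$ and $H$.

For (ii) we may assume $j=0$. Choose a complete metric on a Cauchy surface $\Sigma$. There is a globally hyperbolic spacetime which shares one Cauchy neighbourhood with $\M$ and another with the ultrastatic spacetime $\IR\times\Sigma$, see \cite{FNW} and \cite[Proposition 2.4]{FV}. By Theorem \ref{thm:data} and Lemma \ref{lem:transfer}, it suffices to treat the ultrastatic spacetime and to work with initial data. So let $\omega$ be a state on $\sB_0^\Sigma$, whose generators we denote by $a^0,e^0,b^0,\varpi^0$, and let $0<m\le1$.

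\smallskip
\emph{Step 1: An almost canonical pair.} The functions
\[
\psi_m^\pm(\tau)=m^{-2}\zeta(\tau)\big((1+m^2/\tau^2)^{\pm1/4}-1\big)
\]
form a bounded set of symbols. We set $r^\pm=1+m^2(\psi_m^\pm)^\flat(\sqrt\Delta)$, leaving the dependence on $m$ implicit. Then $m^{-2}(r^\pm-1)$ is tame and $m^{-2}(r^+r^--1)$ is smoothing. Modulo smoothing families we also have
\begin{equation}\label{eq:symb}
\nu_mr^+\equiv\nu_0r^-,\qquad\nu_m(1+m^2\gamma)r^-\equiv\nu_0r^+ .
\end{equation}
Indeed, these relations and $r^+r^-=1$ are exact for the functions $(\tau^2+m^2)^{-1/2}$, $\tau^{-2}$ and $(1+m^2/\tau^2)^{\pm1/4}$ on $\tau\ge1$.

With the operators $R$ and $S_0$ of Lemma \ref{lem:inverse}, define the tame operators
\[
\Pi=\gamma\delta d+(1-R\delta)z,\qquad S=\gamma\delta+S_0z
\]
on $\Omega^1_0(\Sigma)$. Since $\delta R\delta=\delta$ and $\gamma\Delta+z=1$, they satisfy
\begin{equation}\label{eq:PiS}
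\delta\Pi=0,\qquad\Pi f=f\ \text{ if }\delta f=0,\qquad Sdk-k\ \text{ is constant}.
\end{equation}
For arbitrary $f,g\in\Omega^1_0(\Sigma)$ we put
\[
\qq'(f)=a^0(\Pi r^-f)+m^{-1}b^0(r^+f),\qquad\pp'(g)=e^0(r^+g)+m\varpi^0(r^-Sg).
\]
Each of these fields commutes with itself, and $[\qq'(f),\pp'(g)]=\ii\ip fg-\ii s_m(f,g)$, where
\[
s_m(f,g)=\ip fg-\ip{r^+\Pi r^-f}g-\ip{r^+r^-f}{dSg}.
\]

\smallskip
\emph{Step 2: The error.} The operators $Z_1=\Pi-\gamma\delta d$ and $Z_2=dS-\gamma d\delta$ are smoothing. Hence
\[
s_0(f,g):=\ip{(1-\Pi)f}g-\ip f{dSg}=\ip{(z-Z_1)f}g-\ip f{Z_2g}
\]
has a smooth kernel. Furthermore,
\[
(s_0-s_m)(f,g)=\ip{(r^+r^--1)f}{(1-z+Z_2)g}+\ip{(r^+Z_1r^--Z_1)f}g ,
\]
so $s_m=s_0+m^2s_m'$ with uniformly smooth kernels $s'_m$. By Lemma \ref{lem:factor} there are uniformly smooth one-forms $U,V,U_m,V_m$ with values in a real Hilbert space $\mathcal K$ such that, for real $f$ and $g$,
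\[
s_0(f,g)=(U(f),V(g))_{\mathcal K},\qquad s_m'(f,g)=(U_m(f),V_m(g))_{\mathcal K}.
\]
The term $s_0$ is not small. However, by \eqref{eq:PiS} it vanishes when $f$ is co-closed and when $g\in d\Omega^0_0(\Sigma)$. We may therefore replace $U$ by $U\circ(1-\Pi)$ and $V$ by $V\circ(1-dS)$. These are still smooth, and now
\begin{equation}\label{eq:UV}
U(f)=0\ \text{ if }\delta f=0,\qquad V(dk)=0 .
\end{equation}

\smallskip
\emph{Step 3: The states and their convergence.} Let $\mathscr F$ be the algebra of a canonical pair $[\QQ(x),\PP(x')]=\ii(x,x')$ over $\mathcal K\oplus\mathcal K$, with Fock state $\omega_{\mathscr F}$. In $\sB_0^\Sigma\otimes\mathscr F$ define
\begin{align*}
\qq(f)&=\qq'(f)+m^{-1/2}\,\QQ\big(U(f)\oplus mU_m(f)\big),\\
\pp(g)&=\pp'(g)+m^{1/2}\,\PP\big(V(g)\oplus mV_m(g)\big).
\end{align*}
The new terms add $\ii s_m(f,g)$ to the commutator, so $\qq,\pp$ is an exactly canonical pair. This defines a unital $^*$-homomorphism $\Theta_m:\sB_m^\Sigma\to\sB_0^\Sigma\otimes\mathscr F$, and hence a state
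\[
\omega_m=(\omega\otimes\omega_{\mathscr F})\circ\Theta_m .
\]
It is quasi-free if $\omega$ is. Using \eqref{eq:qp}, \eqref{eq:PiS}, \eqref{eq:UV} and the linear relations of $\sB_0^\Sigma$, we find that $\Theta_m$ acts by
\begin{equation}\label{eq:Theta}
\begin{aligned}
a(f)&\mapsto a^0(r^-f)+m^{1/2}\,\QQ\big(0\oplus U_m(f)\big),\\
e(g)&\mapsto e^0(r^+g)+m\varpi^0(r^-Sg)+m^{1/2}\,\PP\big(V(g)\oplus mV_m(g)\big),\\
b(h)&\mapsto b^0(r^+h)+ma^0(\Pi r^-h)+m^{1/2}\,\QQ\big(U(h)\oplus mU_m(h)\big),\\
\varpi(k)&\mapsto\varpi^0(r^-k)+m^{1/2}\,\PP\big(0\oplus V_m(dk)\big).
\end{aligned}
\end{equation}
All negative powers of $m$ have dropped out. We have $r^\pm f=f+O(m^2)$ in the topology of test forms, and the odd moments of $\omega_{\mathscr F}$ vanish. Therefore $\omega_m$ converges to $\omega$ at rate $O(m)$.

\smallskip
\emph{Step 4: Regularity.} Let $\omega$ be Hadamard. The GNS space of $\omega_m$ embeds isometrically into that of $\omega\otimes\omega_{\mathscr F}$. We apply all fields to the GNS vector of the latter state, and we write $\equiv$ for equality up to uniformly smooth terms. The contributions of $\QQ$ and $\PP$ to \eqref{eq:Theta} are uniformly smooth. So are those of $S_0z$ and $Z_1$, because these operators are smoothing, $Z_1$ has co-closed values, and $\omega$ is continuous. Hence
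\[
\beta\equiv r^-\beta^0,\quad\varpi\equiv r^-\varpi^0,\quad e\equiv r^+e^0+m\gamma r^-d\varpi^0,\quad b\equiv r^+b^0+m\gamma r^-\delta\beta^0 .
\]
We insert this into \eqref{eq:y} and use \eqref{eq:symb}. For example,
\begin{align*}
y_e&\equiv r^+e^0-\ii\nu_m(1+m^2\gamma)r^-\delta\beta^0-\ii m\nu_mr^+b^0+m\gamma r^-d\varpi^0\\
&\equiv r^+(e^0-\ii\nu_0\delta\beta^0)-\ii m\nu_0r^-(b^0+\ii\nu_0d\varpi^0).
\end{align*}
If $y^0$ denotes the expressions \eqref{eq:y} at mass zero, the four results are
\begin{align*}
y_\beta&\equiv r^-y^0_\beta,&y_e&\equiv r^+y_e^0-\ii m\nu_0r^-y_b^0,\\
y_\varpi&\equiv r^-y^0_\varpi,&y_b&\equiv r^+y_b^0+\ii m\nu_0r^-y_e^0 .
\end{align*}
By Lemma \ref{lem:crit} for the single state $\omega$, the vector-valued distribution $y^0$ is smooth. So $y$ is uniformly smooth, and the same lemma shows that $\{\omega_m\}$ is regular.
\end{proof}

When $\Sigma$ is compact, the auxiliary field can be avoided. Let $\gamma'$ be the inverse of $\Delta$ on the complement of the harmonic forms, extended by zero. Take $r^\pm=(1+m^2\gamma')^{\pm1/4}$, $S=\gamma'\delta$ and $\Pi=1-dS$. These operators differ from the previous ones by smoothing families, and they give $s_m=0$. With the auxiliary terms omitted, \eqref{eq:Theta} is an isomorphism $\sB_m^\Sigma\to\sB_0^\Sigma$: it is onto because $r^\pm$ is invertible, and injective because the canonical algebra is simple. In this case pure Hadamard states are limits of regular families of pure states.

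\subsubsection{Existence of regular families}

To apply Theorem \ref{thm:states} we need enough Hadamard states at $m=0$. For the Maxwell field their existence is due to \cite{MS}. We give a short argument which covers both fields.

\begin{lemma}\label{lem:sep}
For every $O\ne0$ in $\sE_j\otimes\sS$ there is a Hadamard state with $\omega(O)\ne0$. Moreover, $\bB_0(H)=0$ only if $H\in\Omega^1_{0,\delta}(\M)+\Omega^1_{0,d}(\M)$.
\end{lemma}
\begin{proof}
As before we may work with $\sB_0^\Sigma$ in an ultrastatic spacetime. Let $P$ be the orthogonal projection of the square integrable one-forms onto the closure of $d\Omega^0_0(\Sigma)$. It commutes with $\cos(t\sqrt\Delta)$, and hence with all functions of $\Delta$. Let $\lambda=\max(1,\sqrt\Delta)$ and consider the canonical pair on Fock space with
\[
\sqrt2\,\QQ(f)\Omega=\lambda^{-1/2}f,\qquad\sqrt2\,\PP(g)\Omega=\ii\lambda^{1/2}g .
\]
The fields $a(f)=\QQ(f)$, $e(g)=\PP((1-P)g)$, $b(h)=-\PP(Ph)$ and $\varpi(k)=\QQ(dk)$ represent $\sB_0^\Sigma$. Up to constant factors, the expressions \eqref{eq:y} applied to $\Omega$ are
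\[
T_1\delta Y,\quad T_1dk,\quad T_2(1-P)g,\quad T_2Ph,
\]
where $T_1=\lambda^{-1/2}-\nu_0\lambda^{1/2}$ and $T_2=\lambda^{1/2}-\nu_0\Delta\lambda^{-1/2}$ are rapidly decreasing functions of $\Delta$. By Lemma \ref{lem:crit}, $\Omega$ defines a Hadamard state.

We may shift $(a,e,b,\varpi)$ by real smooth data $\alpha$, consisting of an arbitrary one-form, a co-closed one-form, an exact one-form, and a function whose integral vanishes if $\Sigma$ is compact. This gives Hadamard states $\omega^\alpha$. By Poincar\'e duality \cite{BT}, these data separate the points of $\D(\Sigma)/\Rel_0^\Sigma$, which proves the second claim. Any $O\ne0$ is a symmetrised polynomial in the fields whose leading part is a non-zero symmetric tensor over this quotient. For suitable $\alpha$, the polynomial $t\mapsto\omega^{t\alpha}(O)$ then has a non-zero leading coefficient.
\end{proof}

In particular, regular families exist. We fix one with $j=0$, denote the two-point function of $u_m$ in it by $W_m^\circ$, and use $W_m^\circ$ and its limit for normal ordering.

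\begin{corollary}\label{cor:wick}
Every Hadamard state on the Maxwell algebra $\sE_j$ is the restriction of the limit of a regular family of Proca states. Along any regular family, the expectation values of all Wick polynomials in $d\A_{m,j}$, $m\A_{m,j}$ and their derivatives converge in $C^\infty$ to those of $d\bA_0$ and $\bB_0$.
\end{corollary}
\begin{proof}
For the first claim, take the product with a Hadamard state on $\sS$ and apply Theorem \ref{thm:states}. The normal ordered $n$-point functions of a regular family converge as distributions. They are bounded in $C^\infty$ by Lemma \ref{lem:wick}, so they converge in $C^\infty$.
\end{proof}

For example, the normal ordered stress tensor of the free Proca field converges to the sum of the stress tensors of the Maxwell field and of the minimally coupled scalar, in accordance with \cite{BF,MN}.

\subsection{Limits of observables}

A family $O_m\in\sB_{m,j}$, $m\in\IR$, is called \emph{smooth} if it is a finite sum of terms
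\[
c(m)\,\Phi_m(v_{1,m})\cdots\Phi_m(v_{n,m})
\]
with $c\in C^\infty(\IR)$ and smooth families $v_{l,m}$. A family defined for $m\ne0$ is \emph{tempered} if it is $m^{-N}$ times a smooth one, for some $N\ge0$. It is \emph{mass independent} if it is a fixed polynomial in the fields $\A_{|m|,j}(H)=m^{-1}\bB_m(H)$ with fixed test forms. These last families are the ones considered in \cite[Definition 3.10]{SS}, and they are tempered.

\begin{lemma}[Division by the mass]\label{lem:div}
If $O_m$ is smooth and $O_0=0$, then $O_m=mO_m'$ for a smooth family $O_m'$. If the test forms in $O_m$ do not depend on $m$, the same can be arranged for $O_m'$.
\end{lemma}
\begin{proof}
Replacing all coefficients and test forms by their values at $m=0$ changes $O_m$ by $m$ times a smooth family. What remains is a fixed polynomial in the generators. Since $O_0=0$, this polynomial lies in the ideal generated by the relations \eqref{eq:rel} at $m=0$. In $\sB_{m,j}$, each of those relations holds up to $m$ times a smooth family with fixed test forms. For \eqref{eq:reld} this follows from Lemma \ref{lem:smooth}, and for the others it is explicit.
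\end{proof}

Let $\sS^{\mathrm{ev}}\subset\sS$ be the subalgebra of elements which are invariant under $\bB_0\mapsto-\bB_0$.

\begin{theorem}[The zero mass limit of observables]\label{thm:obs}
For a tempered family $O_m$ the following are equivalent:
\begin{enumerate}
\item $\omega_m(O_m)$ is bounded as $m\to0$ for every regular family of states,
\item $\omega_m(O_m)$ converges for every regular family of states,
\item $O_m$ extends to a smooth family.
\end{enumerate}
In that case $O_0\in\sE_j\otimes\sS$ is unique, and $\omega_m(O_m)\to\omega(O_0)$ whenever $\omega_m$ converges to $\omega$.

A mass independent family satisfies these conditions if and only if it can be written as a polynomial in the fields $\bA_m$ and $\bB_m$, with fixed test forms and smooth coefficients, in which each monomial has an even number of factors $\bB_m$. The limits of mass independent families form exactly the algebra $\sE_j\otimes\sS^{\mathrm{ev}}$.
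\end{theorem}
\begin{proof}
For a smooth family, $\omega_m(O_m)\to\omega(O_0)$ by equicontinuity. Thus (iii) implies (ii), which implies (i). The uniqueness of $O_0$ follows from Theorem \ref{thm:states} and Lemma \ref{lem:sep}.

By repeated use of Lemma \ref{lem:div}, any tempered family can be written as $O_m=m^{-N}P_m$ with $P_m$ smooth and either $N=0$ or $P_0\ne0$. If $N>0$, choose a Hadamard state with $\omega(P_0)\ne0$ and a regular family converging to it. Then $|\omega_m(O_m)|$ grows like $m^{-N}$. So (i) implies (iii).

Now let $O_m$ be mass independent and satisfy (i). The argument just given writes it as a smooth family with fixed test forms. The substitution $\bA_{-m}\mapsto\bA_m$, $\bB_{-m}\mapsto-\bB_m$ defines an isomorphism $\theta:\sB_{-m,j}\to\sB_{m,j}$, and $\theta O_{-m}=O_m$ for $m\ne0$. In the expression $\frac12(O_m+\theta O_{-m})$, each monomial with an odd number of factors $\bB_m$ has an odd coefficient. We extract a factor $m$ from this coefficient and use
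\[
m\bB_m(H)=\ip jH-\bA_m(\delta dH)
\]
to remove one factor $\bB_m$. This gives the stated form and shows that $O_0\in\sE_j\otimes\sS^{\mathrm{ev}}$. Conversely, every family of the stated form is smooth. Finally, $\bA_m(F)$ and
\begin{equation}\label{eq:BB}
\bB_m(H)\bB_m(H')=\big(\ip jH-\A_{|m|,j}(\delta dH)\big)\A_{|m|,j}(H')
\end{equation}
are mass independent, and their limits generate $\sE_j\otimes\sS^{\mathrm{ev}}$.
\end{proof}

In degree one, $\A_{m,j}(H)=m^{-1}\bB_m(H)$ has a limit if and only if $\bB_0(H)=0$, that is, if and only if $H\in\Omega^1_{0,\delta}(\M)+\Omega^1_{0,d}(\M)$. This is the class in \cite[Theorem 3.11]{SS}, since a co-exact current annihilates all closed test forms. The obstruction found there is thus the scalar field itself. Condition (iii) and the map $O\mapsto O_0$ involve neither states nor a Cauchy surface, so they provide a state independent limit in which Maxwell's equation holds.

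We now compare the two notions of limit in all degrees. In \cite{SS}, a mass independent family is mapped into the canonical algebra on $\Sigma$ by
\begin{equation}\label{eq:SSlim}
\A_{m,j}(Y)\mapsto\ip{\varphi_m}Y+\pp(\rz G_mY)-\qq(\rd G_mY).
\end{equation}
The image is required to converge, in the Hausdorff quotient topology of the Borchers-Uhlmann algebra, for every $\Sigma$ and every continuous family $\{\varphi_m\}_{m\ge0}$ of classical solutions. We call this a limit \emph{at fixed initial data}. Their algebra $\sA_{0,j}$ consists of these families, modulo those whose limits all vanish.

\begin{theorem}[The limit at fixed initial data]\label{thm:SS}
$\sA_{0,j}$ is isomorphic to the algebra $\sC_j$ generated by a linear hermitian field $\bA(F)$, $F\in\Omega^1_{0,\delta}(\M)$, subject only to
\[
[\bA(F),\bA(F')]=\ii\ip F{E_0F'},\qquad\bA(\delta dF)=\ip jF\qquad(F,F'\in\Omega^1_{0,\delta}(\M)).
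\]
Every family with a limit at fixed initial data satisfies the conditions of Theorem \ref{thm:obs}, and $O_0$ is the image of that limit under the quotient map $\sC_j\to\sE_j$.
\end{theorem}
\begin{proof}
Let $P_m$ be a polynomial in the fields $\bA_m(F)$, with fixed test forms and smooth even coefficients. Evaluating the coefficients at $0$ gives an element $P_0\in\sC_j$. Since $G_mF=E_mF$ for co-closed $F$, the image of $P_m$ under \eqref{eq:SSlim} converges to $L_\Sigma(P_0)$, where $L_\Sigma$ is the homomorphism given by
\[
L_\Sigma(\bA(F))=\ip{\varphi_0}F+\pp(\rz E_0F)-\qq(\rd E_0F).
\]

We claim that $L_\Sigma(P_0)=0$ for all $\Sigma$ implies $P_0=0$. Otherwise, $P_0$ is a symmetrised polynomial of degree $n\ge1$ whose leading part is a non-zero symmetric tensor over $\Omega^1_{0,\delta}/\delta d\Omega^1_{0,\delta}$. The map $E_0$ is injective on this quotient, because $F=\Box Y$ and $\delta F=0$ imply $\delta Y=0$. We thus obtain a non-zero element $w$ of the $n$-th algebraic tensor power of the space of co-closed solutions of $\Box X=0$. Symmetric tensors form a complement to the ideal of commutation relations \cite[Lemma A.3]{SS}, so $(\rz\oplus\rd)^{\otimes n}w=0$ on every Cauchy surface.

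Fix a level set $\Sigma$ of a Cauchy temporal function and distinct points $x_1,\dots,x_n\in\Sigma$. Small compactly supported deformations of $\Sigma$ tilt its tangent planes at these points independently. As the tangent plane at $x$ ranges over an open set, the values of $\rz X$ and $\rd X$ at $x$ determine $X(x)$ and $dX(x)$. Hence $(1\oplus d)^{\otimes n}w$ vanishes at $(x_1,\dots,x_n)$, and by continuity on all of $\Sigma^n$. The map $X\mapsto(X,dX)|_\Sigma$ is injective on co-closed solutions, and so is its tensor power. This gives $w=0$, a contradiction.

Now let $O_m$ be mass independent. Using $\A_{m,j}(H)=m^{-2}(\ip jH-\bA_m(\delta dH))$, we write it as $m^{-2N}P_m$ with $P_m$ as above. The fields $\bA_m$ satisfy the relations of $\sC_j$ up to $m^2$ times polynomials of the same kind. As in Lemma \ref{lem:div}, we may therefore lower $N$ until $N=0$ or $P_0\ne0$. If $N>0$, then $m^{2N}O_m$ has a non-zero limit on some $\Sigma$, so $O_m$ has no limit. If $N=0$, the limit exists, and it is trivial exactly when $P_0=0$. The assignment $O\mapsto P_0$ is thus a well defined injective homomorphism on $\sA_{0,j}$, and its range contains the generators of $\sC_j$. Both assertions follow.
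\end{proof}

The family \eqref{eq:BB} has no limit at fixed initial data when $\bB_0(H)$ and $\bB_0(H')$ are non-zero. Theorem \ref{thm:obs} therefore covers strictly more observables.

\subsection{Energy and Maxwell's equation}\label{sec:energy}

We now allow an arbitrary real current $j\in\Omega^1(\M)$ and arbitrary Hadamard states $\omega_m$ on $\sA_{m,j}$, $0<m\le1$. The violation of Maxwell's equation is measured by
\[
J_m(H):=\A_{m,j}(\delta dH)-\ip jH=-m^2\A_{m,j}(H).
\]
We say that \emph{Maxwell's equation holds in the limit} if $\|J_m(H)\Omega_m\|\to0$ for all $H$. The limits of the $J_m(H)$ are central in $\sC_j$. So if the states converge on the gauge invariant fields, this condition says exactly that their limit descends from $\sC_j$ to $\sE_j$.

Fix a future pointing unit time-like vector field. The classical energy density of the field, without the coupling to $j$, is $\frac12\sum_Iu_I^2$, where $u_I$ runs over the ten components of $(dA,mA)$ in an adapted orthonormal frame. If $W_m$ is the two-point function of $u_m=(d\A_{m,j},m\A_{m,j})$, then the normal ordered energy density is
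\[
\varepsilon_m(x)=\tfrac12\sum_I(W_m-W_m^\circ)_{II}(x,x).
\]
By Lemma \ref{lem:wick} it is smooth, and a different reference family changes it only by a uniformly smooth term.

\begin{theorem}[Dynamics in the zero mass limit]\label{thm:energy}
Let $H\in\Omega^1_0(\M)$ and let $\eta\in C_0^\infty(\M,\IR)$ have no zero on $\supp H$. There is a constant $C$ such that
\begin{equation}\label{eq:bound}
\omega_m\big(J_m(H)^*J_m(H)\big)\le Cm^2\Big(\int_\M\eta^2\varepsilon_m+C\Big)
\end{equation}
for all $0<m\le1$, all $j$ and all Hadamard states $\omega_m$ on $\sA_{m,j}$. Furthermore:
\begin{enumerate}
\item If $\int\eta^2\varepsilon_m=o(m^{-2})$ for all $\eta$, then $j$ is co-exact and Maxwell's equation holds in the limit.
\item If Maxwell's equation holds in the limit and $d\A_{m,j}\Omega_m$ is uniformly of positive frequency, then $\varepsilon_m=o(m^{-2})$ locally uniformly.
\item For every co-exact $j$ there are Hadamard states which converge on the gauge invariant fields and have $\varepsilon_m=O(m^{-2})$ locally uniformly, but for which Maxwell's equation fails in the limit.
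\item No family of states satisfies $\omega_m(J_m(H)^*J_m(H))=o(m^2)$ for all $H$.
\end{enumerate}
\end{theorem}
\begin{proof}
The bound \eqref{eq:bound} is proved in Appendix \ref{app:energy}. Under the hypothesis of (i) it gives $J_m(H)\Omega_m\to0$. For closed $H$ we have $J_m(H)=-\ip jH$, so $j$ annihilates $\Omega^1_{0,d}(\M)$. By Poincar\'e duality it is co-exact.

For (ii), Lemma \ref{lem:wick} shows that the contribution of $d\A_{m,j}$ to $\varepsilon_m$ is locally bounded. The remaining contribution to $m^2\varepsilon_m$ is half the diagonal trace of the difference between the two-point functions of $J_m$ in $\omega_m$ and in the reference family. Since $J_m=\delta d\A_{m,j}-j$, Lemma \ref{lem:wick} applies to this field too, so the difference is uniformly smooth. It tends to zero as a distribution, and hence in $C^\infty$.

For (iii), take a real $h\in\Omega^1_0(\Sigma)$ with $\delta h\ne0$. Let $X_m$ and $\xi_m$ solve $(\Box+m^2)u=0$ with $\rd X_m=h$, $\rd\xi_m=\delta h$ and all other data zero. By \eqref{eq:constraint}, $Z_m=X_m+m^{-2}d\xi_m$ solves the source free Proca equation. Shift the field in a regular family by $Z_m$. Co-closed test forms only see $X_m$, so the gauge invariant fields still converge. Since $dZ_m=O(1)$ and $mZ_m=O(m^{-1})$, and the one-point functions of a regular family are uniformly smooth, we have $\varepsilon_m=O(m^{-2})$. However, the expectation value of $J_m$ tends to $-d\xi_0\ne0$.

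For (iv), choose real $H,H'$ with $\ip{\delta H}{E_0\delta H'}\ne0$. Then
\[
2\|J_m(H)\Omega_m\|\,\|J_m(H')\Omega_m\|\ge m^4|\ip H{G_mH'}|=m^2|\ip{\delta H}{E_0\delta H'}|+O(m^4).\qedhere
\]
\end{proof}

The solutions $Z_m$ in (iii) have mass independent data $\rz Z_m$ and $\rd Z_m$, which violate Gauss' law. This explains why the limit at fixed initial data misses Maxwell's equation: it admits configurations whose energy density diverges like $m^{-2}$.

\section{Conclusion and Outlook}\label{sec:concl}

In every globally hyperbolic spacetime, the quantum Proca field tends to the Maxwell potential together with the gradient of a massless scalar field. All states of the limit theory can be approximated, and all Hadamard states can be approximated with uniform control of their singularities. This includes states with arbitrary electric fluxes and Aharonov-Bohm phases, and states in which the two fields are entangled. Both ways of recovering the dynamics suggested in \cite{SS} succeed. For states, it suffices that the local energy is $o(m^{-2})$. For observables, it suffices to rescale the initial data so that their evolution is smooth at $m=0$.

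Our approximating states depend on auxiliary choices. When the Cauchy surfaces are not compact they may be mixed even if their limit is pure, and we have not decided whether this can be avoided. We have also defined Wick polynomials by normal ordering with a regular family. It would be natural to study locally covariant Wick polynomials and time ordered products along regular families, as a step towards the zero mass limit of perturbatively interacting theories.

\appendix
\section{Auxiliary lemmas}

\begin{lemma}\label{lem:inverse}
On a connected, oriented semi-Riemannian manifold there are continuous real linear maps $R:\Omega^0_0\to\Omega^1_0$ and $S_0:\Omega^1_0\to\Omega^0_0$ such that $\delta Rk=k$ whenever $\int k=0$, and $S_0dk-k$ is constant for all $k\in\Omega_0^0$.
\end{lemma}
\begin{proof}
Choose a locally finite cover by relatively compact coordinate balls $B_l$ with centres $x_l$, a subordinate partition of unity $\chi_l$, and functions $\theta_l\in C_0^\infty(B_l)$ of integral one. The Poincar\'e lemma with compact supports \cite{BT} gives continuous maps $R_l:\Omega^0_0(B_l)\to\Omega^1_0(B_l)$ with $\delta R_lk=k-(\int k)\theta_l$. By connectedness there are $w_l\in\Omega_0^1$ with $\delta w_l=\theta_l-\theta_1$. Then
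\[
Rk=\sum_l\Big(R_l(\chi_lk)+\Big(\int\chi_lk\Big)w_l\Big)
\]
satisfies $\delta Rk=k-(\int k)\theta_1$.

Next, join the centres of any two intersecting balls by a path in their union. This gives a connected, locally finite graph, in which we choose a spanning tree with root $x_1$. If the manifold is compact, let $c_l$ be the path in the tree from $x_l$ to the root. Otherwise, let $c_l$ run from $x_l$ towards the root until it first meets a vertex with infinitely many descendants, and then away from the root through such vertices for ever. In both cases, each vertex lies on only finitely many of the paths $c_l$, and each compact set meets only finitely many edges. Hence
\[
(S_0g)(x)=\sum_l\chi_l(x)\Big(\int_{x_l}^xg-\int_{c_l}g\Big),
\]
where the first integral is taken along a radius of $B_l$, defines a continuous map into $\Omega_0^0$. We have $S_0dk=k-k(x_1)$ in the compact case and $S_0dk=k$ otherwise.
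\end{proof}

\begin{lemma}[Uniform propagation]\label{lem:prop}
Let $u_m$ be a bounded family of Hilbert space valued distributional forms, with $m$ in a subset of $[0,1]$ and $(\Box+m^2)u_m=0$. Its wave front set consists of null covectors. If the family is uniformly of positive frequency on a Cauchy neighbourhood $\mathcal U$, then it is so on $\M$.
\end{lemma}
\begin{proof}
Regard the family as an $\mathcal X$-valued distribution $u$. Weakly bounded subsets of $\mathcal X$ are bounded. Hence the wave front set of $u$ lies in a closed conic set if that of $\ell\circ u$ does for every $\ell\in\mathcal X'$.

Multiplication by $m$ is a bounded operator $\mu$ on $\mathcal X$. The ordinary distributional form $v(x,y)=\ell(\ee^{\ii\mu y}u(x))$ solves $(\Box-\partial_y^2)v=0$ on $\M\times\IR$. Its localised Fourier transforms are bounded by $C_N(1+|\upsilon|)^{-N}\|\widehat{\chi u}(\xi)\|$ for all $N$, where $\upsilon$ is dual to $y$. So its wave front set lies in $\{\upsilon=0\}$, and under the last hypothesis it has $\xi\in\Np$ over $\mathcal U\times\IR$. The wave front set of a solution of a normally hyperbolic system consists of null covectors and is invariant under the geodesic flow \cite{Den}. Every inextendible null geodesic meets $\mathcal U\times\IR$, so in that case $\xi\in\Np$ everywhere. Restricting $v$ to $y=0$ proves both claims.
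\end{proof}

The last lemma is close in spirit to the domination of smoothing operators by positive ones in \cite{FS}.

\begin{lemma}[Factorisation]\label{lem:factor}
Let $s_m$ be real bilinear forms on $\Omega^1_0(\Sigma)$ with uniformly smooth kernels. There are a real Hilbert space $\mathcal K$ and uniformly smooth $\mathcal K$-valued one-forms $U_m,V_m$ such that $s_m(f,g)=(U_m(f),V_m(g))_{\mathcal K}$ for real $f,g$.
\end{lemma}
\begin{proof}
Choose a locally finite partition of unity $\chi_k$, $k\ge1$, with compact supports in coordinate cubes. Expanding the components of $\chi_kf$ and $\chi_lg$ in real Fourier series gives
\[
s_m(\chi_kf,\chi_lg)=\sum_{p,q\in\mathbb N}c^{kl}_{m,pq}\ip{\psi_{kp}}f\ip{\psi_{lq}}g .
\]
Here $\psi_{kp}$ is supported in $\supp\chi_k$, and each of its $C^N$-norms grows polynomially in $p$. For fixed $k,l$, the coefficients decrease rapidly in $(p,q)$, uniformly in $m$. Hence
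\[
U_m^{kl}=\big(|c^{kl}_{m,pq}|^{1/2}\psi_{kp}\big)_{p,q},\qquad
V_m^{kl}=\big(\operatorname{sgn}(c^{kl}_{m,pq})|c^{kl}_{m,pq}|^{1/2}\psi_{lq}\big)_{p,q}
\]
are uniformly smooth $\ell^2$-valued forms which factorise this term.

Put $t_{kk}=1$. For $l>k$, choose $t_{kl}>0$ so small that $\sup_m\|t_{kl}U_m^{kl}\|_{C^l}\le2^{-l}$. For $k>l$, choose it so large that $\sup_m\|t_{kl}^{-1}V_m^{kl}\|_{C^k}\le2^{-k}$. Define
\[
U_m=\bigoplus_{k,l}t_{kl}U_m^{kl},\qquad V_m=\bigoplus_{k,l}t_{kl}^{-1}V_m^{kl}.
\]
On a compact set only finitely many $k$ contribute to $U_m$, and the sum over $l$ converges in every $C^N$, uniformly in $m$. The same holds for $V_m$ with $k$ and $l$ exchanged.
\end{proof}

\section{Proof of the energy bound (\ref{eq:bound})}\label{app:energy}

We use Fewster's method for quantum energy inequalities \cite{Few00}, which was applied to the Proca field in \cite{FP}. Bounds for a smeared field in terms of the energy density were obtained for a scalar field of fixed mass by Sanders \cite{San23}. Here the constants must be independent of $m$, and this is ensured by the regular reference family.

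Suppose first that $\eta$ is supported in a chart which carries an adapted frame and in which $\partial_0$ is future pointing and time-like. We smear the components $u_{m,I}$ with the coordinate measure and put $\tilde\eta=|\det\mathsf g|^{1/4}\eta$. The kernel $D_m=\sum_I(W_m-W_m^\circ)_{II}$ is smooth and symmetric, so Fourier inversion gives
\begin{align*}
\int_\M\eta^2\varepsilon_m&=\int_{\xi_0\le0}D_m(\tilde\eta\ee^{\ii\xi x},\tilde\eta\ee^{-\ii\xi x})\frac{d^4\xi}{(2\pi)^4}=N_m-N_m^\circ,\\
N_m&:=\sum_I\int_{\xi_0\le0}\|u_{m,I}(\tilde\eta\ee^{-\ii\xi x})\Omega_m\|^2\frac{d^4\xi}{(2\pi)^4},
\end{align*}
where $N_m^\circ$ is the same expression for the reference family. That family is regular, so $C_0=\sup_mN_m^\circ$ is finite. Therefore
\begin{equation}\label{eq:QEI}
0\le N_m\le\int_\M\eta^2\varepsilon_m+C_0 .
\end{equation}

A real test function $f$ can be written as $f=f_1+\bar f_1$, with the smooth function
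\[
f_1(x)=\int_{\xi_0\le0}\hat f(-\xi)\ee^{-\ii\xi x}\frac{d^4\xi}{(2\pi)^4}.
\]
By the Cauchy-Schwarz inequality, $\|u_{m,I}(\tilde\eta f_1)\Omega_m\|^2\le\|f\|_{L^2}^2N_m$. The quantity $\|u_{m,I}(\tilde\eta\bar f_1)\Omega_m\|^2$ differs from the left-hand side by a commutator. By \eqref{eq:reld}, this commutator is a number which is independent of $j$ and bounded for $0<m\le1$. Together with \eqref{eq:QEI} we obtain
\begin{equation}\label{eq:local}
\|u_{m,I}(\tilde\eta f)\Omega_m\|^2\le C\Big(\int_\M\eta^2\varepsilon_m+C\Big).
\end{equation}

For general $\eta$, choose finitely many real $\chi_l$, supported in such charts, with $\sum_l\chi_l^2=1$ on $\supp\eta$. Since $\eta$ has no zero on $\supp H$, the components of $\chi_l^2H$ are products of $\chi_l\eta$ with test functions. We apply \eqref{eq:local} to their real and imaginary parts, with $\chi_l\eta$ in place of $\eta$. By \eqref{eq:QEI}, each of the integrals $\int\chi_l^2\eta^2\varepsilon_m$ is bounded below by a constant. Each is therefore at most their sum $\int\eta^2\varepsilon_m$ plus a constant. Hence
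\[
\|m\A_{m,j}(H)\Omega_m\|^2\le C\Big(\int_\M\eta^2\varepsilon_m+C\Big),
\]
and multiplication by $m^2$ gives \eqref{eq:bound}.\qed

\end{document}
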